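# Darcy's law with several microstructures: a short proof by local averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen proved that Stokes flow through a medium made of several periodic microstructures converges to Darcy's law with piecewise constant permeability, at rate $\sqrt\varepsilon$ when the interfaces are smooth. We deduce both statements from one energy estimate for the cut-off two-scale ansatz. The proof uses no divergence corrector, boundary corrector, interface corrector, flux potential or restriction operator. It requires one derivative less of the force and of the boundaries.

## 1. The theorem

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain. Let $\Omega^1,\dots,\Omega^L$ be disjoint Lipschitz subdomains whose closures cover $\overline\Omega$. Put $Y=[0,1]^d$. For each $\ell$, let $Y_s^\ell$ be a nonempty open Lipschitz set with closure in $(0,1)^d$, such that $Y_f^\ell=(0,1)^d\setminus\overline{Y_s^\ell}$ is connected.

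Let $0<\varepsilon<1$. A grid cube $\varepsilon(Y+z)$, $z\in\mathbb Z^d$, is called a *cell* if it lies in some $\Omega^\ell$. Its *hole* is then $\varepsilon(\overline{Y_s^\ell}+z)$, and its *fluid part* is $\varepsilon(Y_f^\ell+z)$. Let $\Omega_\varepsilon$ be $\Omega$ with all the holes removed. Put $X=H_0^1(\Omega_\varepsilon;\mathbb R^d)$, and extend elements of $X$ by zero to $\mathbb R^d$.

For $f\in L^2(\Omega;\mathbb R^d)$, let $(u_\varepsilon,p_\varepsilon)\in X\times L^2(\Omega_\varepsilon)$ be the weak solution of
$$
-\varepsilon^2\Delta u_\varepsilon+\nabla p_\varepsilon=f,\qquad \operatorname{div}u_\varepsilon=0\quad\text{in }\Omega_\varepsilon,\qquad \int_{\Omega_\varepsilon}p_\varepsilon=0. \tag{1}
$$
We have set the viscosity equal to $1$. For viscosity $\mu$, apply the results to $\mu u_\varepsilon$.

For $q\in L^2(\Omega_\varepsilon)$, define the extension $\tilde q$ to $\Omega$ as in [10]: on each hole it equals the mean of $q$ over the fluid part of the same cell. Put $P_\varepsilon=\tilde p_\varepsilon$.

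Let $(W_j^\ell,\pi_j^\ell)\in H^1_{\rm loc}\times L^2_{\rm loc}$ be the periodic solution of the cell problem
$$
-\Delta W_j^\ell+\nabla\pi_j^\ell=e_j,\qquad \operatorname{div}W_j^\ell=0\qquad\text{in }\mathbb R^d\setminus(\overline{Y_s^\ell}+\mathbb Z^d), \tag{2}
$$
with $W_j^\ell=0$ on the boundary and $\int_{Y_f^\ell}\pi_j^\ell=0$. Both functions are extended by zero. Let $W^\ell$ be the matrix with columns $W_j^\ell$. The classical permeability matrix $K^\ell=\int_YW^\ell$ is symmetric and positive definite. Put $K=K^\ell$ in $\Omega^\ell$.

The Darcy pressure is the unique $P_0\in H^1(\Omega)$ of mean zero such that, with $g=f-\nabla P_0$ and $u_0=Kg$,
$$
\int_\Omega u_0\cdot\nabla\varphi=0\qquad\text{for all }\varphi\in H^1(\Omega). \tag{3}
$$
This is the weak form of $\operatorname{div}u_0=0$ in $\Omega$ and $u_0\cdot n=0$ on $\partial\Omega$.

We write $\|\cdot\|$ for the $L^2(\Omega)$ norm and $\langle\cdot\rangle$ for the mean over $\Omega$. Constants $C$ depend only on $d$, $\Omega$, the $\Omega^\ell$ and the $Y_s^\ell$. Taking $\varphi=P_0$ in (3) gives $\|\nabla P_0\|\le C\|f\|$.

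For a family $b=(b^\ell)$ of periodic functions, put $b_\varepsilon(x)=b^\ell(x/\varepsilon)$ for $x\in\Omega^\ell$. Repeated coordinate indices are summed, $(\nabla v)_{ik}=\partial_kv_i$, and $(\nabla W)_\varepsilon g$ means $g_j(\nabla W_j)_\varepsilon$.

**Theorem 1.**

**(a)** *For every $f\in L^2(\Omega;\mathbb R^d)$, as $\varepsilon\to0$, we have $u_\varepsilon\rightharpoonup u_0$ weakly and $P_\varepsilon-\langle P_\varepsilon\rangle\to P_0$ strongly in $L^2(\Omega)$.*

**(b)** *Suppose that $\Omega$ and the $\Omega^\ell$ are of class $C^{1,1/2}$. Suppose also that there is $r_0>0$ such that, whenever $x_0\in\partial\Omega^k\cap\partial\Omega^\ell$ with $k\ne\ell$, the sets $\Omega^k$ and $\Omega^\ell$ are, within $B(x_0,r_0)$, the two sides of a $C^{1,1/2}$ graph in rotated coordinates. Then, for $f\in C^{0,1/2}(\overline\Omega;\mathbb R^d)$,*
$$
\|u_\varepsilon-W_\varepsilon g\|+\|\varepsilon\nabla u_\varepsilon-(\nabla W)_\varepsilon g\|+\|P_\varepsilon-\langle P_\varepsilon\rangle-P_0\|\le C\sqrt\varepsilon\,\|f\|_{C^{0,1/2}(\overline\Omega)}.
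$$

Part (a) is Theorem 1.1 of Shen [14]. Part (b) contains his main result, Theorem 1.2 of [14], which assumes $C^{2,1/2}$ boundaries and has $\|f\|_{C^{1,1/2}}$ on the right.

## 2. Previous work and what is new

**One microstructure.** For $L=1$, convergence is due to Tartar [15], and to Allaire [1] for connected solids. Marušić-Paloka and Mikelić [12] obtained the rate $\varepsilon^{1/6}$ in dimension two. Shen [13] obtained the sharp rate $\sqrt\varepsilon$ using boundary correctors.

Other proofs replace these correctors by special cut-offs. Wang, Xu and Zhang [16] use a radial cut-off for the unsteady problem. Balazi, Allaire and Omnes [2] cut off a vector potential, extending a two-dimensional construction of Jankowiak and Lozinski [7].

The closest work, and the simplest earlier proof I know for $L=1$, is Lozinski's [9]. For $d=2,3$ he obtains the rate $\sqrt\varepsilon$ for an interpolated ansatz, assuming only $g\in H^1(\Omega)$. His key tool is a locally proved inf-sup condition in a mesh-dependent pressure norm. He also allows connected solids attached to the wall, which are not treated here or in [14].

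**Several microstructures.** Jäger and Mikelić [6] treated a flat interface in dimension two. For general interfaces, the only proof I know is that of [14]. There, (a) is proved by compactness and trace estimates for the pressure on the interface. The rate is proved separately, using three correctors. Their analysis requires Rellich estimates, nontangential maximal function estimates and Green function bounds for the Stokes system.

**The present proof.** Let $V$ be the two-scale ansatz, cut off at distance of order $\varepsilon$ from every $\partial\Omega^\ell$. Its divergence can be as large as $\varepsilon^{-1/2}$ in $L^2$, but we do not correct it. In the energy identity it is paired only with the pressure error, and two observations control this pairing.

1. The pressure error is an $H^1$ function, up to a remainder that is smaller by a factor $\varepsilon$ (Lemma 2).
2. Against an $H^1$ function, $V$ can be replaced by its moving average over one period. This average is close to $u_0$, which annihilates gradients by (3) (Lemma 3).

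Lemma 2 is a mesh-free counterpart of Lozinski's inf-sup lemma, and like it is proved by adding local solutions of the divergence equation. Related parameter-dependent pressure norms appear in work on preconditioning [11, 17]. The moving average is the Steklov average, used in homogenization by Zhikov and Pastukhova [18].

The main new step is to average the whole oscillating field $V$, in identity (9) below. This treats the bulk, the outer boundary and the interfaces at once. The table compares the ingredients.

| Task | Shen [14] | Lozinski [9] | Here |
|---|---|---|---|
| Pressure | Restriction operator | Mesh, jump norm, local inf-sup, discrete Poincaré and trace inequalities | Lemma 2 |
| Divergence of the ansatz and outer boundary | Second cell problem, flux potential, Stokes boundary corrector | Interpolant with face estimates, flux potential, auxiliary velocity field | Lemma 3 |
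| Interfaces | Stokes interface correctors | Not treated | No extra argument |
| Part (a) | Separate proof | Not part of the theorem | Same estimate as (b) |

## 3. Classical tools

Besides elementary facts about Sobolev spaces, we quote two results. Neither involves $\varepsilon$.

**Bogovskiĭ's theorem** ([3]; see [5, Lemma III.3.1 and Theorem III.3.1]). Let $D$ be a bounded domain that is Lipschitz, or star-shaped with respect to every point of a ball of radius $r$. For each $F\in L^2(D)$ of mean zero there is $v\in H_0^1(D;\mathbb R^d)$ with
$$
\operatorname{div}v=F,\qquad \|\nabla v\|_{L^2(D)}\le C_D\|F\|_{L^2(D)}.
$$
The constant $C_D$ is invariant under translations and dilations. In the star-shaped case it is bounded in terms of $d$ and an upper bound for $\operatorname{diam}(D)/r$.

**Schauder estimates.** Let a $C^{1,1/2}$ graph through the centre of a ball $B$ divide it into $B^+$ and $B^-$. Let $U=B$ or $U=B^+$. On each side, let $a$ be a constant positive definite matrix and $F$ a $C^{0,1/2}$ vector field. Suppose that $\psi\in H^1(U)$ satisfies
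$$\int_U(a\nabla\psi-F)\cdot\nabla\zeta=0\qquad\text{for all }\zeta\in C_c^\infty(B).$$
Then, in a smaller concentric ball, the one-sided $C^{0,1/2}$ norms of $\nabla\psi$ are bounded by a constant times the sum of $\|\nabla\psi\|_{L^2(U)}$ and the one-sided $C^{0,1/2}$ norms of $F$. For $U=B$, see [19, Theorem 1.1] or [4]. For $U=B^+$, this is the classical conormal estimate [8].

Under the hypotheses of (b), finitely many such balls, together with interior balls, cover $\overline\Omega$. Taking $\psi=P_0$, $a=K$ and $F=Kf$ gives
$$
M:=\max_\ell\|g\|_{C^{0,1/2}(\overline{\Omega^\ell})}\le C\|f\|_{C^{0,1/2}(\overline\Omega)}. \tag{4}
$$
Shen quotes the same estimate, and also its higher-order version. Estimate (4) is our only use of the extra hypotheses in (b).

We also record two elementary inequalities. First, suppose that $\psi$ is locally Lipschitz and that the segments $[x,x+\xi]$, $x\in Z$, lie in an open set $U$. Integration along these segments gives
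$$
\|\psi(\cdot+\xi)-\psi\|_{L^2(Z)}\le|\xi|\,\|\nabla\psi\|_{L^2(U)}. \tag{5}
$$
Second,
$$
\|v\|\le C\varepsilon\|\nabla v\|\qquad\text{for }v\in X. \tag{6}
$$
Indeed, for small $\varepsilon$, the interior cone property of the $\Omega^\ell$ shows that every ball $B(x,C\varepsilon)$ with $x\in\overline\Omega$ contains a cell. So $v$ vanishes on a fixed fraction of each such ball. Apply Poincaré's inequality in these balls and sum over a cover with bounded overlap. For $\varepsilon$ bounded below, (6) is Poincaré's inequality in $H^1_0(\Omega)$.

## 4. The pressure is almost in $H^1$

**Lemma 2.** *Let $q\in L^2(\Omega_\varepsilon)$ and $N\ge0$ satisfy*
$$
\Big|\int_{\Omega_\varepsilon}q\operatorname{div}v\Big|\le N\varepsilon\|\nabla v\|\qquad\text{for all }v\in X.
$$
*Then there is $\varphi\in C^\infty(\mathbb R^d)$ with $\|q-\varphi\|_{L^2(\Omega_\varepsilon)}\le C\varepsilon N$ and $\|\nabla\varphi\|\le CN$.*

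*Proof.* We use finitely many smooth functions $0\le\theta_i\le1$ and domains $D_i\subset\Omega_\varepsilon$, constructed below, with these properties:

- $\sum_i\theta_i=1$ in $\Omega$, $|\nabla\theta_i|\le C/\varepsilon$, and $\nabla\theta_i=0$ on the holes;
- $\Omega_\varepsilon\cap\operatorname{supp}\theta_i\subset D_i$, and each point lies in at most $C$ of the $D_i$;
- the Bogovskiĭ constants satisfy $C_{D_i}\le C$.

Let $q_i$ be the mean of $q$ on $D_i$, and put $J^2=\sum_i\|q-q_i\|_{L^2(D_i)}^2$. Use Bogovskiĭ's theorem to solve $\operatorname{div}v_i=q-q_i$ with $v_i\in H^1_0(D_i;\mathbb R^d)$. By bounded overlap, $v=\sum_iv_i\in X$ satisfies $\|\nabla v\|\le CJ$. Hence
$$
J^2=\int_{\Omega_\varepsilon} q\operatorname{div}v\le CN\varepsilon J,\qquad\text{so}\qquad J\le C\varepsilon N.
$$
Put $\varphi=\sum_iq_i\theta_i$. Then $\nabla\varphi=0$ on the holes, while in $\Omega_\varepsilon$
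$$
\varphi-q=\sum_i(q_i-q)\theta_i,\qquad \nabla\varphi=\sum_i(q_i-q)\nabla\theta_i .
$$
Thus $\|\varphi-q\|_{L^2(\Omega_\varepsilon)}+\varepsilon\|\nabla\varphi\|\le CJ$, as required.

*Construction of the partition.* Fix $\kappa>0$ and $\chi\in C_c^\infty((0,1)^d;[0,1])$ such that $\chi=1$ within distance $\kappa$ of every $Y_s^\ell$. For each cell $\varepsilon(Y+z)$, take the function $\chi(x/\varepsilon-z)$, with the fluid part of the cell as its domain $D$. These domains have only $L$ shapes. Let $\Theta$ be $1$ minus the sum of these functions. It vanishes within distance $\kappa\varepsilon$ of the holes.

Let $r=c\varepsilon$, with $c>0$ small and fixed. Take a smooth partition of unity $(\zeta_k)$ on $\mathbb R^d$, with $|\nabla\zeta_k|\le C/r$, subordinate to the balls $B_k$ of radius $r$ centred on the lattice $(r/\sqrt d)\mathbb Z^d$. The remaining $\theta_i$ are those products $\Theta\zeta_k$ that do not vanish identically in $\Omega$. If $B_k\subset\Omega$, take $D=B_k$.

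Otherwise $B_k$ meets $\partial\Omega$. In local coordinates, $\Omega$ is the region above a $\Lambda$-Lipschitz graph, with $\Lambda$ depending only on $\Omega$. Put $B'=B_k+(2\Lambda+2)re_d$, and let $D$ be the union of all segments from $B_k\cap\Omega$ to $B'$. Each segment rises by more than $2\Lambda r$ and moves horizontally by less than $2r$, so $D\subset\Omega$. The set $D$ is open. It is a union of convex sets containing $B'$, so it is star-shaped with respect to every point of $B'$.

In both cases $\operatorname{diam}D\le(2\Lambda+4)r$, which bounds $C_D$ and the overlap. Also, $D$ contains a point where $\Theta\neq0$. So $D$ misses the holes once $(2\Lambda+4)c<\kappa$. ∎

## 5. The ansatz and its average

Let $h=\sqrt d\,\varepsilon$ be the diameter of a cell. Define
$$
\rho(x)=\operatorname{dist}\Big(x,\ \mathbb R^d\setminus\bigcup_\ell\Omega^\ell\Big),\qquad SF(x)=\int_YF(x+\varepsilon y)\,dy,
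$$
and
$$
m^\ell=1+|W^\ell|+|\nabla W^\ell|+|\pi^\ell|\in L^2(Y).
$$

Call $G:\mathbb R^d\to\mathbb R^d$ *admissible* if it is Lipschitz and vanishes on $\{\rho\le2h\}$. For such $G$, put
$$
V=W_\varepsilon G,\qquad \delta=\|g-G\|+\varepsilon\big\|m_\varepsilon(|G|+|\nabla G|)\big\|+\varepsilon\|f\|.
$$
Near $\Omega^\ell\cap\operatorname{supp}G$ every grid cube is a cell, so the perforation there is exactly periodic. Hence $V\in X$, and
$$
\varepsilon\nabla V=(\nabla W)_\varepsilon G+\varepsilon W_\varepsilon\nabla G. \tag{7}
$$
The columns of $W^\ell$ are divergence free, so $\operatorname{div}V=(W_{ij})_\varepsilon\partial_iG_j$. Therefore
$$
\varepsilon\|\operatorname{div}V\|\le C\delta. \tag{8}
$$

**Lemma 3.** *For every $\varphi\in C^\infty(\mathbb R^d)$,*
$$
\Big|\int_\Omega\varphi\operatorname{div}V\Big|\le C\delta\|\nabla\varphi\|.
$$

*Proof.* The field $SV$ has compact support in $\Omega$, and $\operatorname{div}SV=S\operatorname{div}V$. Integrating by parts and changing variables,
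$$
-\int_\Omega SV\cdot\nabla\varphi=\int_Y\int_\Omega\varphi(x-\varepsilon y)\operatorname{div}V(x)\,dx\,dy.
$$
Together with Darcy's law (3), this gives
$$
\int_\Omega\varphi\operatorname{div}V=\int_Y\int_\Omega\big(\varphi(x)-\varphi(x-\varepsilon y)\big)\operatorname{div}V(x)\,dx\,dy+\int_\Omega(u_0-SV)\cdot\nabla\varphi. \tag{9}
$$
For $x\in\operatorname{supp}V$ the segment $[x,x-\varepsilon y]$ lies in $\Omega$. By (5) and (8), the first term on the right is therefore bounded by $h\|\nabla\varphi\|\,\|\operatorname{div}V\|\le C\delta\|\nabla\varphi\|$.

It remains to show that $\|u_0-SV\|\le C\delta$. Let $x\in\Omega^\ell$ and $y\in Y$. If $G(x+\varepsilon y)\ne0$, then $\rho(x+\varepsilon y)>2h$, so $x+\varepsilon y$ lies in the same subdomain $\Omega^\ell$ as $x$. Also, $W^\ell$ has mean $K^\ell$ on every translate of $Y$. Hence
$$
SV(x)-K^\ell G(x)=\int_YW^\ell(x/\varepsilon+y)\big(G(x+\varepsilon y)-G(x)\big)\,dy.
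$$
The Cauchy–Schwarz inequality in $y$ and (5) give $\|SV-KG\|\le C\varepsilon\|\nabla G\|\le C\delta$. Finally, $\|KG-u_0\|\le C\|G-g\|\le C\delta$. ∎

## 6. The energy estimate

**Proposition 4.** *For every $f\in L^2(\Omega;\mathbb R^d)$ and every admissible $G$,*
$$
\|u_\varepsilon-W_\varepsilon G\|+\|\varepsilon\nabla u_\varepsilon-(\nabla W)_\varepsilon G\|+\|P_\varepsilon-\langle P_\varepsilon\rangle-P_0\|\le C\delta.
$$

*Proof.* All integrals in this proof are over $\Omega_\varepsilon$. Put
$$
w=u_\varepsilon-V\in X,\qquad q=p_\varepsilon-P_0-\varepsilon\pi_\varepsilon\cdot G,\qquad E=\varepsilon\|\nabla w\|,
$$
and let $T_j=(\nabla W_j-\pi_jI)_\varepsilon$.

*The error equation.* Let $v\in X$. By (1),
$$
\varepsilon^2\int\nabla u_\varepsilon:\nabla v-\int(p_\varepsilon-P_0)\operatorname{div}v=\int g\cdot v.
$$
By (2), $-\varepsilon\operatorname{div}T_j=e_j$ in the part of $\Omega_\varepsilon$ near $\operatorname{supp}G$. Test this equation with $G_jv$ and sum over $j$:
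$$
\varepsilon\int(\nabla W)_\varepsilon G:\nabla v-\int\varepsilon(\pi_\varepsilon\cdot G)\operatorname{div}v=\int(G-\varepsilon T_j\nabla G_j)\cdot v.
$$
Subtracting and using (7), we obtain
$$
\varepsilon^2\int\nabla w:\nabla v-\int q\operatorname{div}v=R(v), \tag{10}
$$
where
$$
R(v)=\int(g-G+\varepsilon T_j\nabla G_j)\cdot v-\varepsilon^2\int(W_\varepsilon\nabla G):\nabla v.
$$
By (6) and the definition of $\delta$, we have $|R(v)|\le C\delta\,\varepsilon\|\nabla v\|$.

*The velocity.* By (10), Lemma 2 applies with $N=E+C\delta$. It gives a smooth $\varphi$ with
$$
\varepsilon^{-1}\|q-\varphi\|_{L^2(\Omega_\varepsilon)}+\|\nabla\varphi\|\le C(E+\delta). \tag{11}
$$
Now take $v=w$ in (10). Since $\operatorname{div}w=-\operatorname{div}V$,
$$
E^2=R(w)-\int(q-\varphi)\operatorname{div}V-\int\varphi\operatorname{div}V\le C\delta(E+\delta).
$$
For the second term we used (8) and (11). For the third we used Lemma 3 and (11), noting that $\operatorname{div}V=0$ almost everywhere on the holes. Hence $E\le C\delta$. By (6) and (7), this proves both velocity bounds.

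*The pressure.* Put $\beta=\langle\varphi\rangle$. In $\Omega_\varepsilon$,
$$
p_\varepsilon-P_0-\beta=(q-\varphi)+(\varphi-\beta)+\varepsilon\pi_\varepsilon\cdot G.
$$
By (11) and Poincaré's inequality in $\Omega$, this function has $L^2(\Omega_\varepsilon)$ norm at most $C\delta$.

Let $\tilde P_0$ be the extension of $P_0|_{\Omega_\varepsilon}$. The extension map is linear and preserves constants. By Jensen's inequality it is bounded in $L^2$, uniformly in $\varepsilon$. Thus $\|P_\varepsilon-\tilde P_0-\beta\|\le C\delta$. Poincaré's inequality in each cell gives
$$\|\tilde P_0-P_0\|\le C\varepsilon\|\nabla P_0\|\le C\delta.$$
So $\|P_\varepsilon-P_0-\beta\|\le C\delta$. Replacing $\beta$ by $\langle P_\varepsilon-P_0\rangle=\langle P_\varepsilon\rangle$ does not increase this norm. ∎

## 7. Proof of Theorem 1

The integral of $m_\varepsilon^2$ over the part of any grid cube inside $\Omega$ is at most $C\varepsilon^d$. The domain $\Omega$ meets at most $C\varepsilon^{-d}$ grid cubes. Since the $\partial\Omega^\ell$ are Lipschitz, the layer $\Omega\cap\{\rho\le3h\}$ meets at most $C\varepsilon^{1-d}$ of them. Therefore
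$$
\|m_\varepsilon\|\le C,\qquad \|m_\varepsilon\mathbf 1_{\{\rho\le3h\}}\|\le C\sqrt\varepsilon. \tag{12}
$$

**(a)** Fix $G\in C_c^\infty(\bigcup_\ell\Omega^\ell;\mathbb R^d)$. It is admissible for all small $\varepsilon$, and $\delta\to\|g-G\|$ by (12). Rescaled periodic $L^2$ functions converge weakly to their means, so $W_\varepsilon G\rightharpoonup KG$. For every $v$ with $\|v\|\le1$, Proposition 4 now gives
$$
\limsup_{\varepsilon\to0}\left(\Big|\int_\Omega(u_\varepsilon-u_0)\cdot v\Big|+\|P_\varepsilon-\langle P_\varepsilon\rangle-P_0\|\right)\le C\|g-G\|.
$$
Such $G$ are dense in $L^2(\Omega;\mathbb R^d)$, so the left side is zero.

**(b)** Extend $g$ by zero outside $\Omega$, and take
$$
\eta=\min\{1,(\rho/h-2)_+\},\qquad G=\eta\,Sg.
$$
Since $g$ is bounded by (4), $Sg$ is Lipschitz, and $G$ is admissible.

If $\rho(x)>2h$, the cube $x+\varepsilon Y$ lies in one subdomain. By (4), $g$ oscillates on this cube by at most $CM\sqrt\varepsilon$. Moreover, $\varepsilon\,\partial_iSg(x)$ is the difference between the means of $g$ on two opposite faces of the cube. Hence
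$$|Sg-g|+\varepsilon|\nabla Sg|\le CM\sqrt\varepsilon\qquad\text{on }\{\rho>2h\}.$$
Since $|\nabla\eta|\le1/h$ and $\eta=1$ on $\{\rho\ge3h\}$, it follows that
$$
|g-G|+\varepsilon|G|+\varepsilon|\nabla G|\le CM\big(\sqrt\varepsilon+\mathbf 1_{\{\rho\le3h\}}\big)\qquad\text{a.e. in }\Omega.
$$
Multiply by $m_\varepsilon$ and use (12) and (4):
$$
\delta+\|m_\varepsilon(g-G)\|\le C\sqrt\varepsilon\,\|f\|_{C^{0,1/2}(\overline\Omega)}.
$$
Apply Proposition 4. Replacing $G$ by $g$ on its left side costs at most $C\|m_\varepsilon(g-G)\|$. This proves (b). ∎

**Remark (Sobolev data).** Proposition 4 also gives the rate for a smoothed ansatz under the piecewise version of Lozinski's hypothesis, for any Lipschitz partition. Suppose that $g\in H^1(\Omega^\ell)$ for each $\ell$. Put $F=\min\{1,(\rho/h-3)_+\}\,g$ and $G=SF$. Then $F\in H^1(\mathbb R^d)$ and $G$ is admissible.

Jensen's inequality, Fubini's theorem and periodicity give $\|m_\varepsilon SH\|\le C\|H\|_{L^2(\mathbb R^d)}$ for every $H\in L^2(\mathbb R^d)$. Apply this to $F$ and $\nabla F$. Together with (5), which extends to $H^1(\mathbb R^d)$ by density, it yields
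$$
\delta\le C\big(\|g-F\|+\varepsilon\|F\|_{H^1}+\varepsilon\|f\|\big)\le C\sqrt\varepsilon\sum_\ell\|g\|_{H^1(\Omega^\ell)}+C\varepsilon\|f\|.
$$
The last step uses the standard strip inequality $\|g\|_{L^2(\Omega^\ell\cap\{\rho\le t\})}\le C\sqrt t\,\|g\|_{H^1(\Omega^\ell)}$ with $t=4h$.
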